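# Effective entropy for observers who know the holographic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective entropy of a gravitating region obeys a quantum extremal surface (QES) formula. Its tensor network derivation fixes the matter state and then averages over the tensors, so it does not apply to an observer who knows the tensors and acts accordingly. We prove that one typical network obeys the formula simultaneously for all states that such an observer can insert, with no limit on their complexity or on the observer's quantum memory. For the $n$-th Rényi entropy, with integer $n\ge2$, the error is independent of all Hilbert space dimensions. The geometry and the background matter state are arbitrary, and may include islands or a closed universe. The requirement is local: in every region, the number of probed qubits must stay below a fixed fraction, smaller than $1/n$, of the number of entangled pairs crossing its boundary. The fraction $1/n$ is optimal for every $n$. When the background consists of EPR pairs, we obtain the corresponding result for the von Neumann entropy at any fraction below $1/2$. Replica symmetry is not assumed.

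## 1 Introduction

The QES formula [1, 2] expresses the entropy of a holographic system through an area and a bulk entropy, and its islands account for the Page curve [3]. Dong, Qi, Shangnan and Yang [4] extended it to the matter in a region $A$ that itself gravitates. They called this quantity the effective entropy and argued, assuming replica symmetry, that

$$
S_A=\min\operatorname{ext}_I\left[\frac{\mathrm{Area}(\partial I)}{4G_N}+S^{\rm QFT}(A\cup I)\right].\tag{1.1}
$$

They gave it a Hilbert space meaning in random tensor networks [5], where an observer swaps the matter in $A$ into an ancilla. They also found that an observer who probes an island can change it or destroy it.

The network calculation averages over the tensors with the matter state held fixed. A powerful observer, however, may learn the tensors and choose a state in response. The observer may even build a copy of the network in a quantum memory and entangle it with the bulk. The averaged calculation says nothing about such states. Here we ask when a *single* network obeys (1.1) for *every* state available to the observer.

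Later work has refined the formula in other directions. Generalized entanglement wedges of gravitating regions [6] have been derived in tensor networks and related to observer rules [7]. Incompressible matter and non-flat links were treated in [8, 9]. For Gaussian networks with a common bond dimension, Ref. [10] gives isometry thresholds and bounds the output entropy up to an additive constant. These entropy calculations concern states specified independently of the tensors.

The closest uniform results restrict the family of states. Akers and Penington [11] characterize the formula on the orbit of one state under product unitaries. Non-isometric codes preserve inner products among all states of subexponential complexity [12]. Hayden, Leung and Winter [13] control all vectors in a random subspace, which corresponds to one tensor and no memory. The last two results use concentration of measure and a union bound. That method is unavailable here, because the memory makes the family of states arbitrarily large.

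We show that, for fixed background matter, the $n$-th Rényi version of (1.1) holds for all of the observer's states whenever

$$
c\,|P_X|\le|\partial X|\quad\text{for every region }X,\qquad\text{with some fixed }c>n.\tag{1.2}
$$

Here $|P_X|$ is the logarithm of the dimension probed in $X$, and $|\partial X|$ is the area in entropy units. For $1<c<n$ the formula can fail at leading order, even though the probe is encoded almost isometrically. The counterexample uses the conjugate-state construction of Hayden and Winter [14]; additivity questions of this kind were brought to holography in [15].

Mathematically, our main estimate says that one sample of a Gaussian network obeys an iterated noncommutative Khintchine inequality for all matrix coefficients, of any size. Related uniformity questions for Fourier series and random matrices appear in [16]. Our main tool is an operator inequality that bounds a random Gram matrix by its partial averages. Being an operator inequality, it survives tensoring with any memory.

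In Sec. 2 we define the model and state the results, which are proved in Sec. 3. In Sec. 4 we apply them to a probed island and show that the factor $n$ is optimal. Sec. 5 discusses what remains open, and two technical lemmas are proved in the appendices. All our theorems concern the tensor network formulation of effective entropy.

## 2 Effective entropy in a fixed tensor network

### 2.1 Overview of the model

All Hilbert spaces are finite dimensional. Let $G$ be a set of $N$ bulk vertices. Systems that do not sit at a vertex are *external*. They are divided into $\mathsf A$, whose entropy we want, and its complement $\bar{\mathsf A}$.

A *link* is a normalized maximally entangled pair of dimension $D_e$. Each of its ends is either at a vertex or external. EPR pairs of matter may be counted as links. For $X,I\subseteq G$, define:

- $|\partial X|$, the sum of $\log D_e$ over links with exactly one end in $X$;
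- $|\gamma_I|$, the same sum over links separating $\mathsf A\cup I$ from everything else;
- $a_{\min}=\min_{X\ne\emptyset}|\partial X|$.

The parent state is $|\chi\rangle=|{\rm links}\rangle\otimes|\xi\rangle$, where the matter state $\xi$ is purified by external systems. At each vertex we project on an independent standard complex Gaussian vector $g_x$, with $\mathbb E|g_x\rangle\langle g_x|=1$:

$$
|\Psi_g(\xi)\rangle=\Big(\bigotimes_{x\in G}\langle g_x|\Big)|\chi\rangle .
$$

After normalization this is the usual Haar random network. Let $S_\alpha(g,\xi)$ be the Rényi entropy of $\mathsf A$ in the normalized state, so that $S_1$ is the von Neumann entropy and $S_0$ is the logarithm of the rank. The QES prediction is

$$
S^{\rm QES}_\alpha(\xi)=\min_{I\subseteq G}\big[\,|\gamma_I|+S_\alpha(\mathsf A\cup I)_\xi\,\big].\tag{2.1}
$$

The effective entropy of [4] is a special case. There, the matter in the region is swapped into an external ancilla $A_1$ and replaced by halves of EPR pairs, whose partners form a second ancilla $A_2$. Take $\mathsf A=A_1$ and count these pairs as links. For $I$ disjoint from the region, the bracket in (2.1) is that of (1.1). An overlapping $I$ also pays for the $A_2$ links, which is the pinning effect described in [4]. These links keep $|\partial G|$ positive even in a closed universe.

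### 2.2 Generalization to observers who know the tensors

Divide the matter at $x$ into a background leg $b_x$ and a probe leg $P_x$. Write $P_X=\bigotimes_{x\in X}P_x$ and $|P_X|=\log\dim P_X$.

Fix a $k$-dimensional space $\mathcal K$ of states of the background legs and the external matter, independently of $g$. There is no restriction on the dimensions of the $b_x$ or on the entanglement of these states. The observer has memories $R_1\subset\mathsf A$ and $R_2\subset\bar{\mathsf A}$. A state is *admissible* if it is a unit vector

$$
\xi\in\mathcal K\otimes P_G\otimes R_1\otimes R_2
$$

for some choice of $R_1,R_2$. Admissible states may depend on $g$.

For $k=1$ we have $\xi=\psi\otimes\omega$. The background $\psi$ is fixed, and the observer swaps an arbitrary state $\omega$ into the probe legs. The qudits swapped out remain external legs of $\psi$.

An observer who also processes those qudits, with arbitrary measurements and post-selection, is covered by taking $k$ to be their Schmidt rank with the remaining matter. If they are halves of EPR pairs, we can keep $k=1$ by counting their partners as probe legs or memory.

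Our hypothesis is

$$
c\,\big(\log k+|P_X|\big)\le|\partial X|\qquad\text{for all nonempty }X\subseteq G.\tag{2.2}
$$

**Theorem 1.** *Let $n\ge2$ be an integer, $c>n$ and $\delta>0$. There are constants $C,a_0$, depending only on $n,c,N,\delta$, with the following property. If (2.2) holds and $a_{\min}\ge a_0$, then with probability at least $1-\delta$ over $g$, every admissible state has $\Psi_g(\xi)\ne0$ and*

$$
S_n^{\rm QES}(\xi)-C\le S_n(g,\xi)\le S_1(g,\xi)\le S_0^{\rm QES}(\xi).\tag{2.3}
$$

*If $k=1$, then on the same event every admissible state satisfies*

$$
\big|S_n(g,\xi)-S_n^{\rm QES}(\xi)\big|\le C.\tag{2.4}
$$

Competing surfaces may cross or be degenerate. When the matter spectra are flat, (2.3) already determines the von Neumann entropy for any $k$.

For general spectra the naive von Neumann formula has leading-order corrections, even after averaging [8]. The appropriate comparison is then with the ensemble prediction

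$$
\overline S(\xi)=\mathbb E_h\,S_1(h,\xi),
$$

where $h$ is a fresh set of tensors and $\xi$ is held fixed. This quantity includes all such corrections.

**Theorem 2.** *Suppose the background consists only of links, so that $\xi=\omega\in P_G\otimes R_1\otimes R_2$. Let $c>2$ and $\delta>0$. There are $C,a_0$, depending only on $c,N,\delta$, with the following property. If (2.2) holds and $a_{\min}\ge a_0$, then with probability at least $1-\delta$ every admissible $\omega$ satisfies*

$$
|S_1(g,\omega)-\overline S(\omega)|\le\Delta,\qquad \Delta=C\big(1+e^{-a_{\min}/5}\log\dim\mathsf A\big).\tag{2.5}
$$

*On the same event, for all $1<\alpha\le2$,*

$$
S_\alpha^{\rm QES}(\omega)-\frac{C}{\alpha-1}-\Delta\le S_1(g,\omega)\le S_1^{\rm QES}(\omega)+\Delta .\tag{2.6}
$$

When areas scale as $1/G_N$, the error $\Delta$ is bounded unless $\mathsf A$ contains exponentially many qubits. Eq. (2.6) then gives (1.1) up to $o(1/G_N)$ whenever the leading-order matter Rényi entropies are continuous as $\alpha\downarrow1$.

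## 3 Derivation of the quantum extremal surface formula

### 3.1 Averages and inner products

We regard $\Psi$ as a matrix with rows in $\mathsf A$ and columns in $\bar{\mathsf A}$, and write $\|\Psi\|_p$ for its Schatten norm. For a vector with bulk legs, $\|\cdot\|_{p,I}$ is the Schatten norm with rows in $\mathsf A\cup I$. With $p=2\alpha>2$ and $\lambda=\frac12-\frac1p$, set

$$
\|\xi\|_{(p)}=\max_I\|\chi\|_{p,I}=\max_Ie^{-\lambda|\gamma_I|}\|\xi\|_{p,I}.
$$

For a unit vector $\xi$,

$$
\|\xi\|_{(p)}=e^{-\lambda S_\alpha^{\rm QES}(\xi)},\qquad \frac{\|\Psi_g(\xi)\|_p}{\|\Psi_g(\xi)\|_2}=e^{-\lambda S_\alpha(g,\xi)}.\tag{3.1}
$$

The symbol $\mathbb E_Y$ averages the tensors in $Y$ with everything else, including $\xi$, held fixed. Constants $C$ may change from line to line but never depend on a dimension. Inequalities between operators refer to the positive semidefinite order.

We use the following known result [17]. Let $\chi$ be any fixed vector with legs at a set of vertices $Y$ and on the two sides. For $p\ge2$,

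$$
\big(\mathbb E_Y\|\langle g_Y|\chi\rangle\|_p^p\big)^{1/p}\le (C\sqrt p)^{|Y|}\max_{I\subseteq Y}\|\chi\|_{p,I}.\tag{3.2}
$$

For one vertex this is the noncommutative Khintchine inequality, and the general case follows by iteration. For $1\le p\le2$, concavity of $\rho\mapsto\operatorname{tr}\rho^{p/2}$, applied one vertex at a time, gives

$$
\big(\mathbb E_Y\|\langle g_Y|\chi\rangle\|_p^p\big)^{1/p}\le\min_{I\subseteq Y}\|\chi\|_{p,I}.\tag{3.3}
$$

Next we control the normalization. Write $\Psi_g(\xi)=(V\otimes1_{R_1R_2})\xi$, where $V$ acts on $\mathcal K\otimes P_G$. Expanding each $|g_x\rangle\langle g_x|$ about its mean gives

$$
V^\dagger V-1=\sum_{X\neq\emptyset}\Theta_X\otimes1_{P_{G\setminus X}}.
$$

The block of $\Theta_X$ between background vectors $\psi'$ and $\psi$ is the following operator on $P_X$:

$$
\Theta_X(\psi',\psi)=\operatorname{tr}_{{\rm links},\,b_X}\Big[\bigotimes_{x\in X}\big(|g_x\rangle\langle g_x|-1\big)\,(\sigma_X\otimes t_X)\Big].\tag{3.4}
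$$

Here $\sigma_X$ is the link state reduced to $X$, and $t_X$ is $|\psi\rangle\langle\psi'|$ reduced to $b_X$.

The entries of $|g_x\rangle\langle g_x|-1$ are orthonormal random variables, and $\|\sigma_X\|_2^2=e^{-|\partial X|}$. Each entry of (3.4) therefore has mean square $e^{-|\partial X|}\|t_X\|_2^2$. For unit vectors $\|t_X\|_2\le1$. Bounding the operator norm by the Hilbert–Schmidt norm gives

$$
\mathbb E\|V^\dagger V-1\|_\infty\le\sum_{X\ne\emptyset}k\,e^{|P_X|-|\partial X|/2}\le2^Ne^{-(1/2-1/c)a_{\min}}.\tag{3.5}
$$

For large $a_{\min}$, with high probability, all admissible states thus have $\frac12\le\|\Psi_g\|_2^2\le\frac32$.

### 3.2 Lower bound on the Rényi entropy

The following lemma is proved in Appendix A.

**Lemma 3.** *For $1\le j\le m$, let $h_j=(h_{j,1},\dots,h_{j,D_j})$ consist of standard Gaussian vectors, all independent. Let $f$ be real-multilinear in $m$ vectors, with values in linear maps from $\mathbb C^r$ to a Hilbert space. Put*

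$$
U=\frac1Q\sum_{a_1,\dots,a_m}f_a^\dagger f_a,\qquad f_a=f(h_{1,a_1},\dots,h_{m,a_m}),\qquad Q=\prod_jD_j .
$$

*If $Q\ge r^{1+\eta}$ with $\eta>0$, then*

$$
U\le\Lambda\sum_{\emptyset\ne Y\subseteq\{1,\dots,m\}}\mathbb E_YU\tag{3.6}
$$

*for a random number $\Lambda$ with $\|\Lambda\|_{L^s}\le C(m,\eta,s)$ for every $1\le s<\infty$.*

Every term on the right of (3.6) averages at least one tensor. This allows an induction on the size of the network.

**Proposition 4.** *Let $p=2n$ and assume (2.2) with $c>n$. Define*

$$
K(g)=\sup_{R_1,R_2,\,\xi}\frac{\|\Psi_g(\xi)\|_p}{\|\xi\|_{(p)}} .
$$

*Then $\|K\|_{L^s}\le C(n,c,N,s)$ for every $1\le s<\infty$.*

*Proof.* Choose an orthonormal basis $e_i$ of $\mathcal K\otimes P_G$ and write

$$
\xi=\sum_ie_i\otimes\omega_i,\qquad\Psi_g(\xi)=\sum_iF_i(g)\otimes\omega_i,
$$

where $\omega_i$ is a matrix with rows in $R_1$ and columns in $R_2$. Each $e_i$ is a finite sum of product vectors across the cut $I=\emptyset$. Hence $\|\omega_i\|_p/\|\xi\|_{(p)}$ is bounded independently of the memories. It follows that $K$ is bounded by a polynomial in $|g|$ and has finite moments.

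To bound these moments independently of the dimensions, we induct on $N$. For $N=0$, $K=1$. Below we scale $\xi$ so that $\|\xi\|_{(p)}=1$.

*Step 1: averaging some of the tensors.* Take $\emptyset\ne Y\subseteq G$ and $I\subseteq Y$. Remove the tensors in $Y$. Assign the legs at $I$ to $\mathsf A$ and those at $Y\setminus I$ to $\bar{\mathsf A}$, treating their probe legs as memory.

The resulting network has fewer vertices. It still satisfies (2.2), because $|\partial X|$ is unchanged for $X\subseteq G\setminus Y$. Its cuts are among the original cuts, so the corresponding norm of $\xi$ is at most one. By (3.2) and the induction hypothesis,

$$
\big(\mathbb E_Y\|\Psi_g(\xi)\|_p^p\big)^{1/p}\le K'(g)\qquad\text{for all }\xi\text{ and all }Y\ne\emptyset,\tag{3.7}
$$

where every moment of $K'$ has a dimension-independent bound.

*Step 2: a chain of independent networks.* For $n$ independent sets of tensors $h=(h_1,\dots,h_n)$, form the alternating product

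$$
\Gamma(h)=\Psi_{h_1}\Psi_{h_2}^\dagger\Psi_{h_3}\cdots\qquad(n\text{ factors}).
$$

Define a linear map $M$ and a vector $\Omega$ by

$$
M|i_1\cdots i_n\rangle=F_{i_1}(h_1)F_{i_2}(h_2)^\dagger\cdots,\qquad\Omega=\sum_{i_1,\dots,i_n}|i_1\cdots i_n\rangle\otimes\omega_{i_1}\omega_{i_2}^\dagger\cdots,
$$

where matrices carry the Hilbert–Schmidt inner product. Then

$$
\|\Gamma(h)\|_2^2=\langle\Omega|M^\dagger M\otimes1|\Omega\rangle .
$$

All dependence on the observer is in $\Omega$. The map $M$ is real-multilinear in $nN$ independent tensors, and its domain has dimension

$$
r=(ke^{|P_G|})^n\le e^{(n/c)|\partial G|}.
$$

Let $a$ and $\bar a$ be the total areas of the links from $G$ to $\mathsf A$ and to $\bar{\mathsf A}$, so that $a+\bar a=|\partial G|$. Exchanging the two sides leaves $K$ unchanged, so assume $a\ge\bar a$. The indices of these links that remain open at the two ends of the chain have total dimension $Q=e^{a+\bar a}$ for odd $n$, and $Q=e^{2a}$ for even $n$. In both cases

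$$
Q\ge e^{|\partial G|}\ge r^{c/n}.
$$

Fixing these indices selects a slice of each tensor to which they attach, with overall amplitude $Q^{-1/2}$. Different slices are independent. Thus $U=M^\dagger M$ has the form in Lemma 3, with $D_j=1$ for tensors that have no open link. Simultaneously for all $\xi$, we obtain

$$
\|\Gamma(h)\|_2^2\le\Lambda\sum_{Y\ne\emptyset}\mathbb E_Y\|\Gamma(h)\|_2^2\le\Lambda\sum_{Y\ne\emptyset}\prod_{t=1}^n\mathbb E_{Y_t}\|\Psi_{h_t}\|_p^2 .
$$

Here $Y_t$ is the part of $Y$ in copy $t$, and the second step is Hölder's inequality. At least one $Y_t$ is nonempty, so (3.7) applies to at least one factor. Consequently

$$
J(h):=\sup_\xi\|\Gamma(h)\|_2\le C\Lambda^{1/2}\sum_tK'(h_t)\prod_{u\ne t}(K+K')(h_u).
$$

Put $\kappa=\|K\|_{L^{ns}}$. Hölder's inequality in probability gives

$$
\|J\|_{L^s}\le C(1+\kappa)^{n-1}.\tag{3.8}
$$

*Step 3: returning to one network.* Let $\zeta_1,\dots,\zeta_n$ be jointly complex Gaussian and independent of $g$, with covariance $\mathbb E|\zeta_t\rangle\langle\zeta_u|=(n\delta_{tu}-1)\,1$. This covariance is positive semidefinite. The tensors $h_t=(g+\zeta_t)/\sqrt n$ are independent and standard.

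By multilinearity, $\Psi_{g+\zeta_t}-\Psi_g$ is a sum of networks with $\zeta_t$ on a nonempty set of vertices and $g$ elsewhere. Each $\zeta_t$ is $\sqrt{n-1}$ times a standard Gaussian, so (3.7) yields

$$
\big(\mathbb E_\zeta\|\Psi_{g+\zeta_t}-\Psi_g\|_p^p\big)^{1/p}\le CK'(g).
$$

Now expand $\Gamma(g+\zeta_1,\dots,g+\zeta_n)=n^{nN/2}\Gamma(h)$ about $\Gamma(g,\dots,g)$, whose Hilbert–Schmidt norm is $\|\Psi_g\|_p^n$. Every other term contains one of the differences just bounded. Apply Hölder's inequality, average over $\zeta$, and take the supremum over $\xi$:

$$
K(g)^n\le n^{nN/2}\,\mathbb E_\zeta J(h)+CK'(g)\,\big(K(g)+K'(g)\big)^{n-1}.
$$

Taking $L^s$ norms and using (3.8) gives $\kappa^n\le C(1+\kappa)^{n-1}$. Since $\kappa$ is finite, $\kappa\le C$. ∎

Markov's inequality, (3.1) and (3.5) now prove the first inequality of (2.3). The second is monotonicity of Rényi entropies. The third holds because projections at vertices cannot increase the Schmidt rank across any cut.

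### 3.3 Upper bound on the Rényi entropy

We must also exclude an observer who arranges cancellations that make $\|\Psi\|_p$ too small. We do this by testing $\Psi$ against a dual vector. Let $k=1$, $p=2n$ and $1/p+1/p'=1$. The next lemma is proved in Appendix B.

**Lemma 5.** *Assume (2.2) with $c>n$. Fix a cut $I$ and background vectors $\psi,\psi'$ with $\|\psi'\|_{p',I}=1$. There are random numbers $B,\varepsilon\ge0$, with $\mathbb EB\le C$ and $\mathbb E\varepsilon\le Ce^{-a_{\min}/32}$, such that*

$$
\|\Psi_g(\xi')\|_{p'}\le Be^{\lambda|\gamma_I|},\tag{3.9}
$$

$$
\big|\langle\Psi_g(\xi')|\Psi_g(\xi)\rangle-\langle\xi'|\xi\rangle\big|\le\varepsilon\,e^{\lambda|\gamma_I|}\|\xi\|_{(p)}\tag{3.10}
$$

*for all memories, all $\xi=\psi\otimes\omega$, and all $\xi'=\psi'\otimes\omega'$ with $\|\omega'\|_{p',I}=1$.*

For each $I$, Schatten duality provides $\psi'_I$ with $\|\psi'_I\|_{p',I}=1$ and $\langle\psi'_I|\psi\rangle=\|\psi\|_{p,I}$. These $2^N$ vectors do not depend on $g$. With high probability, Lemma 5 therefore holds for all of them with $B\le C$ and $\varepsilon\le\frac12$.

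Given any $\omega$, choose a cut $I$ that attains $\|\xi\|_{(p)}$. Take $\xi'=\psi'_I\otimes\omega'$, with $\omega'$ dual to $\omega$ across that cut. Then $\langle\xi'|\xi\rangle=\|\xi\|_{p,I}=e^{\lambda|\gamma_I|}\|\xi\|_{(p)}$, and

$$
\tfrac12e^{\lambda|\gamma_I|}\|\xi\|_{(p)}\le|\langle\Psi_g(\xi')|\Psi_g(\xi)\rangle|\le Ce^{\lambda|\gamma_I|}\|\Psi_g(\xi)\|_p .
$$

By (3.1) and (3.5), $S_n\le S_n^{\rm QES}+C$. This completes the proof of Theorem 1.

### 3.4 Von Neumann entropy

We now prove Theorem 2. The idea of differentiating an interpolation inequality goes back to Hirschman's entropic uncertainty relation [18].

Take $p=4$ and trivial $\psi,\psi'$. Let $\mathcal E$ be the space of vectors $\omega$ with norm $\|\cdot\|_{(4)}$, and let $\mathcal S_p$ be the space of output matrices with the Schatten norm. With high probability, for all memories:

- $V:\mathcal E\to\mathcal S_4$ has norm at most $C$, by Proposition 4.
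- $V^\dagger:\mathcal S_4\to\mathcal E$ has norm at most $C$, by the dual of (3.9).
- $V^\dagger V-1$ has norm at most $\frac12$ on $\mathcal E$, by (3.10).
- $\|V^\dagger V-1\|_\infty\le Ce^{-a_{\min}/5}\le\frac12$, by (B.1) below and $|P_X|\le|\partial X|/2$.

The binomial series for $(V^\dagger V)^{-1/2}$ converges on $\mathcal E$. The exact isometry $W=V(V^\dagger V)^{-1/2}$ therefore also obeys the first two bounds.

The ensemble defines a second isometry. It sends $\omega$ to the function $\mathcal V\omega:h\mapsto\Psi_h(\omega)$ in $L^2(\mathcal S_2)$. By (3.2), $\mathcal V:\mathcal E\to L^4(\mathcal S_4)$ has norm at most $C$. By the dual of (3.3) at exponent $4/3$, so does $\mathcal V^\dagger:L^4(\mathcal S_4)\to\mathcal E$.

Thus $\mathcal VW^\dagger$ and $W\mathcal V^\dagger$ are contractions at exponent $2$, and have norm at most $C$ at exponent $4$. By the noncommutative Riesz–Thorin theorem [19], their norms at exponent $2\alpha$ are at most $C^{2(\alpha-1)/\alpha}$, for $1\le\alpha\le2$. These two maps exchange $W\omega$ and $\mathcal V\omega$. Writing

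$$
\rho_h=\Psi_h\Psi_h^\dagger,\qquad\widehat S_\alpha=\frac{\log\mathbb E_h\operatorname{tr}\rho_h^\alpha}{1-\alpha},
$$

we conclude that

$$
|S_\alpha(W\omega)-\widehat S_\alpha|\le4\log C,\qquad1<\alpha\le2.\tag{3.11}
$$

The bound is uniform in $\alpha$. It therefore holds at $\alpha=1$, where $\widehat S_1=-\mathbb E_h\operatorname{tr}\rho_h\log\rho_h$.

It remains to account for normalization. The normalized vector $V\omega$ lies within $Ce^{-a_{\min}/5}$ of $W\omega$. The Fannes–Audenaert inequality [20] bounds the entropy difference at trace distance $\tau$ by $\tau\log\dim\mathsf A+\log2$, which is at most $\Delta$.

For the ensemble, put $w=\operatorname{tr}\rho_h$. Then

$$
\widehat S_1=\mathbb E[wS_1(h,\omega)]-\mathbb E[w\log w].
$$

Treating $\omega$ as the background in (3.4) gives $\mathbb Ew=1$ and $\operatorname{Var}w\le2^Ne^{-a_{\min}}$. Also $0\le\mathbb E[w\log w]\le\operatorname{Var}w$. Hence

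$$
|\widehat S_1-\overline S|\le\sqrt{\operatorname{Var}w}\,\log\dim\mathsf A+\operatorname{Var}w .
$$

Together with (3.11), this proves (2.5) after enlarging $C$.

Finally, $\log\mathbb E\operatorname{tr}\rho_h^\alpha$ is convex in $\alpha$ and vanishes at $\alpha=1$, so $\widehat S_\alpha$ is nonincreasing. Eq. (3.2) then gives $\widehat S_1\ge\widehat S_\alpha\ge S_\alpha^{\rm QES}-C/(\alpha-1)$. Eq. (3.3), in the limit $\alpha\uparrow1$, gives $\widehat S_1\le S_1^{\rm QES}$. This proves (2.6).

## 4 Examples

### 4.1 Probing an entanglement island

Consider the three-tensor model of [4], a chain $x_1,x_2,x_3$ joined by links $L_1,L_2$. The interior vertex $x_1$ shares Hawking pairs of total entropy $|H|$ with the collected radiation $A_1$. The vertex $x_3$ is linked to $A_2$ and to a boundary $B$, which may be absent. Place a probe $P$ at $x_1$, and set

$$
\ell=\min\{|L_1|,\,|L_2|,\,|A_2|+|B|\}.
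$$

Condition (2.2) becomes $c|P|\le|H|+\ell$. For large $\ell$, Theorem 1 shows that one typical network satisfies

$$
S_n(A_1R_1)=\min\big\{|H|+S_n(R_1)_\omega,\ \ \ell+S_n(R_1P)_\omega\big\}+O(1)
$$

for every $\omega$ and every memory. The second term is the island contribution.

The probe need not be small. For $n=2$, and for Theorem 2, it can be as large as the black hole entropy $\ell$ once $|H|/\ell$ exceeds one by a fixed amount. Moreover, $S_n(R_1P)\le S_n(R_1)+|P|$. So if also $|P|<|H|-\ell$, no inserted state removes the island, however finely it is tuned to the tensors.

### 4.2 A single tensor and the optimal factor

Take one vertex with a probe of dimension $d$ and two external links of dimension $D$, one on each side. Then $|\partial G|=2\log D$, and the prediction is

$$
S_n^{\rm QES}=\log D+\min\{S_n(R_1),S_n(R_2)\}.
$$

The following obstruction applies to every tensor, random or not.

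**Proposition 6.** *Let $V:\mathbb C^d\to\mathbb C^D\otimes\mathbb C^D$ be a nonzero linear map, and put $d_{\rm eff}=(\operatorname{tr}V^\dagger V)^2/\operatorname{tr}[(V^\dagger V)^2]$. If $S_n\ge S_n^{\rm QES}-C$ for all states with nonzero image, then*

$$
C\ge\frac{n\log d_{\rm eff}-2\log D}{2(n-1)}.
$$

*Proof.* Let $\sigma_1,\sigma_2$ be the two marginals of $VV^\dagger/\operatorname{tr}VV^\dagger$. Entangle $P$ maximally with $R_2$, and then with $R_1$. The prediction is $\log D$ in both cases, so $S_n(\sigma_j)\ge\log D-C$ for $j=1,2$.

Following Hayden and Winter [14], now put a conjugate copy of the tensor in the memory:

$$
|\omega\rangle\propto\sum_i|i\rangle_P\otimes\overline{V|i\rangle}_{R_1R_2}.
$$

Its marginals on $R_1,R_2$ are $\bar\sigma_1,\bar\sigma_2$. The hypothesis therefore gives $S_n\ge2\log D-2C$.

The output vector is proportional to the vectorization of $VV^\dagger$. Its normalized squared overlap with the vectorization of the identity is $d_{\rm eff}/D^2$. The latter vector pairs each link maximally with the memory on its own side, so it is a product across $\mathsf A|\bar{\mathsf A}$. The largest Schmidt weight is thus at least $d_{\rm eff}/D^2$, and

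$$
S_n\le\frac n{n-1}\log\frac{D^2}{d_{\rm eff}}.
$$

Comparing the two bounds proves the claim. ∎

Choose $d=\lfloor D^{2/c}\rfloor$ with $1<c<n$, so that (2.2) holds with this value of $c$. Since $d/D^2\to0$, all singular values of the Gaussian map $V$ tend to one in probability, and $d_{\rm eff}/d\to1$. Nevertheless, some state violates the formula by at least

$$
\frac{n-c}{2c(n-1)}\,|\partial G|-o(1).
$$

The requirement $c>n$ in Theorem 1 therefore cannot be relaxed to any $c<n$.

## 5 Conclusion and further discussion

We have shown that the QES formula for effective entropy holds in an individual network, uniformly over an observer's states. It needs no limit on the observer's computational power, provided the probe obeys a local area bound. For the $n$-th Rényi entropy, the optimal universal bound is $n$ times stronger than the holographic bound $|P_X|\le|\partial X|$.

Several questions remain open. For the von Neumann entropy, $c>2$ suffices. Any $c<1$ fails, because the single tensor of Sec. 4.2 is then surjective and maps some probe state to a product state. We have not settled the range between these values, or the Rényi endpoint $c=n$. Theorem 2 assumes an EPR background, and the matching bound (2.4) assumes $k=1$; beyond these cases we have only (2.3). Our constants also grow with $N$, so the results describe large bond dimension on a fixed graph.

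Finally, we have not derived an analog in the continuum gravitational path integral. Proposition 6 suggests that such a derivation would need wormholes connecting a region to a simulation of it in the observer's memory, and that (2.2) is the condition under which they can be neglected.

## Appendix A: Domination by partial averages

Here we prove Lemma 3. Moment bounds in terms of partial averages are known for scalar U-statistics [21]. What we need is a bound in operator order whose right side remains random.

We use the matrix Chernoff bound in the following form [22]. If $W_i$ are independent $r\times r$ matrices with $0\le W_i\le b$, then

$$
\sum_iW_i\le2\,\mathbb E\sum_iW_i+bt\tag{A.1}
$$

with probability at least $1-re^{-t}$. Indeed, Lieb's concavity theorem and $\log\mathbb Ee^{W_i/b}\le(e-1)\mathbb EW_i/b$ give $\mathbb E\operatorname{tr}\exp[\sum_i(W_i-2\mathbb EW_i)/b]\le r$. Markov's inequality then gives (A.1).

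**A version with random upper bounds.** Let $(X_i,Z_i)$ be independent pairs of positive semidefinite matrices, and let $\beta>0$. We claim that, outside an event of probability $re^{-t}$, the inequalities $X_i\le Z_i+\beta$ for all $i$ imply

$$
\sum_iX_i\le4\sum_iZ_i+8\,\mathbb E\sum_iX_i+16\,\mathbb E\sum_iZ_i+4\beta t.\tag{A.2}
$$

Let $\Pi_i$ project on the eigenvalues of $Z_i$ that are at most $\beta$. Set $W_i=\Pi_iX_i\Pi_i$ if $X_i\le Z_i+\beta$, and $W_i=0$ otherwise. In the first case, $W_i\le2\beta$ and $\Pi_i^\perp X_i\Pi_i^\perp\le2Z_i$. The triangle inequality for $v\mapsto\|X_i^{1/2}v\|$ then gives

$$
X_i\le2W_i+4Z_i,\qquad W_i\le2X_i+4Z_i .
$$

The second inequality also holds when $W_i=0$, so it can be averaged. Applying (A.1) to the $W_i$ proves (A.2).

**Bounded kernels.** Let $\widetilde U=\sum_aq(h_{1,a_1},\dots,h_{m,a_m})$ with $0\le q\le\beta$. We claim that for $t\ge1$, with probability at least $1-mrQe^{-t}$,

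$$
\widetilde U\le C_m\Big(\sum_{Y\ne\emptyset}\mathbb E_Y\widetilde U+\beta t^m\Big).\tag{A.3}
$$

For $m=0$ this is immediate. For $m\ge1$, let $X_i$ be the sum of the terms with $a_1=i$, and set

$$
Z_i=C_{m-1}\sum_{\emptyset\ne Y\subseteq\{2,\dots,m\}}\mathbb E_YX_i .
$$

Apply the induction hypothesis conditionally on each $h_{1,i}$. It gives $X_i\le Z_i+C_{m-1}\beta t^{m-1}$ for all $i$, except with probability at most $(m-1)rQe^{-t}$.

Conditionally on $h_2,\dots,h_m$, the pairs $(X_i,Z_i)$ are independent. We may therefore apply (A.2), with the expectation taken over $h_1$. Each sum on its right side is a combination of partial averages $\mathbb E_Y\widetilde U$ with $Y\neq\emptyset$. This proves (A.3).

**Gaussian kernels.** Restrict to the support of $\mathbb EU$ and conjugate by $(\mathbb EU)^{-1/2}$. This does not increase $r$, and it makes $\mathbb EU=1$ and $\mathbb E\|f_a\|_2^2=r$.

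Gaussian hypercontractivity [23] bounds the $L^t$ norm of a Hilbert-space-valued polynomial of degree $m$ by $t^{m/2}$ times its $L^2$ norm, for $t\ge2$. Hence

$$
\Pr\big(\|f_a\|_2^2>e^2rt^m\big)\le e^{-t}.
$$

Define $\widetilde U$ by deleting from $U$ the terms that exceed this threshold. Its kernel is bounded by $\beta=e^2rt^m/Q$, and $\mathbb E_Y\widetilde U\le\mathbb E_YU$. Also $\widetilde U=U$ except with probability at most $Qe^{-t}$.

Since $\sum_{Y\neq\emptyset}\mathbb E_YU\ge\mathbb EU=1$, Eq. (A.3) gives (3.6) with

$$
\Lambda\le C\Big(1+\frac rQt^{2m}\Big),
$$

except with probability at most $(m+1)rQe^{-t}$.

Take $t=\log((m+1)rQ)+u$ with $u\ge2$. The bound $r/Q\le Q^{-\eta/(1+\eta)}$ absorbs all powers of $\log Q$. Thus the smallest admissible $\Lambda$ exceeds $C(m,\eta)u^{2m}$ with probability at most $e^{-u}$. All its moments are bounded, as claimed. ∎

## Appendix B: Estimates for the dual vector

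Here we prove Lemma 5.

**Proof of (3.9).** We first bound the map $\omega'\mapsto\Psi_g(\phi\otimes\omega')$ for a fixed background vector $\phi$, at exponents $2$ and $1$. At exponent $2$, Eq. (3.5) bounds its norm, for all memories, by a random number of mean at most $C\|\phi\|_2$.

At exponent $1$, suppose first that $\phi$ and $\omega'$ are unit product vectors across the cut $I$. Cut the network along $\gamma_I$, and give each half normalized external links there. Then $\Psi=e^{|\gamma_I|/2}\Psi'\Psi''$, where $\Psi'$ and $\Psi''$ are the outputs of the two halves. Hence

$$
\|\Psi\|_1\le e^{|\gamma_I|/2}\|V'\|_\infty\|V''\|_\infty,
$$

where $V',V''$ are their encoding maps. The halves are independent and inherit (2.2). By (3.5), the product of the two operator norms has bounded mean.

For general $\phi$ and $\omega'$, use their Schmidt decompositions. The norm of the map from $\|\cdot\|_{1,I}$ to $\|\cdot\|_1$ is then bounded, for all memories, by a random number of mean at most $Ce^{|\gamma_I|/2}\|\phi\|_{1,I}$.

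Define $\psi'_z$ and $\omega'_z$ by replacing each nonzero Schmidt coefficient $s$ across $I$ with $s^{p'(1+z)/2}$. These vectors have unit $2$-norm on $\operatorname{Re}z=0$ and unit $1$-norm on $\operatorname{Re}z=1$. At $z=2\lambda$ they equal $\psi'$ and $\omega'$.

On the two boundary lines, the corresponding norm of $\Phi(z)=\Psi_g(\psi'_z\otimes\omega'_z)$ is at most $B_z\,e^{|\gamma_I|\operatorname{Re}z/2}$. Here $B_z$ does not depend on $\omega'$, and $\mathbb EB_z\le C$.

The Stein–Hirschman inequality [24] bounds $\log\|\Phi(2\lambda)\|_{p'}$ by the average of the logarithms of these boundary norms. The average uses the harmonic measure $\mu$, which gives weight $2\lambda$ to the line $\operatorname{Re}z=1$. Jensen's inequality now gives (3.9), with $B=\int B_z\,d\mu$.

**Proof of (3.10).** The difference in (3.10) equals $\sum_{X\ne\emptyset}\langle\omega'|\Theta_X|\omega\rangle$, with $\Theta_X=\Theta_X(\psi',\psi)$. We need three estimates.

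*(i) The size of $\Theta_X$.* We claim that

$$
\mathbb E\|\Theta_X\|_\infty\le C\,e^{\frac9{16}|P_X|-\frac12|\partial X|}\,\|t_X\|_2.\tag{B.1}
$$

Let $\zeta$ be an independent copy of $g$. The tensors $h,h'=(g\pm\zeta)/\sqrt2$ are independent, and

$$
|g_x\rangle\langle g_x|-1=2\,\mathbb E_\zeta|h_x\rangle\langle h'_x| .
$$

At a cost of $2^{|X|}$, we may therefore use $|h_x\rangle\langle h'_x|$ in (3.4).

The result is a network on two copies of $X$. The probe legs of the first copy connect to the row index, and those of the second connect to the column index. Links inside $X$ appear in each copy. A link in $\partial X$ joins the two copies of its endpoint. The parent vector is a product of $t_X$ and maximally entangled pairs, with total $2$-norm $e^{|P_X|-|\partial X|/2}\|t_X\|_2$.

Consider any cut of this network. Let $Z\subseteq X$ consist of the vertices whose first copy is on the row side and whose second copy is on the column side. Every vertex of $X\setminus Z$ has a probe leg cut. Every link in $\partial Z$ is cut at least once. The cut therefore has area at least

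$$
|P_{X\setminus Z}|+|\partial Z|\ge|P_X| .
$$

Across every cut, the Schatten $16$-norm is thus at most $e^{-7|P_X|/16}$ times the $2$-norm. Eq. (3.2) at exponent $16$ proves (B.1).

*(ii) The background factor.* For $p\ge2$, a block matrix obeys

$$
\|(y_{ij})\|_p^2\le\sum_{i,j}\|y_{ij}\|_p^2.\tag{B.2}
$$

This follows by applying the triangle inequality in $\mathcal S_{p/2}$ to rows and then to columns.

Write an operator on $b_X$ as $O=\sum_j|j\rangle\langle v_j|$ in a product basis. Across the cut $I$, the blocks of $O\psi$ are $\langle v_j|\psi\rangle$. For $J=I\cup X$ or $J=I\setminus X$, the vector $v_j$ acts on only one side of the cut $J$. Each block therefore has norm at most $\|v_j\|\,\|\psi\|_{p,J}$. By (B.2),

$$
|\operatorname{tr}(Ot_X)|=|\langle\psi'|O|\psi\rangle|\le\|O\psi\|_{p,I}\le\|O\|_2\|\psi\|_{p,J}.
$$

Taking the supremum over $O$ and the geometric mean over the two choices of $J$ gives

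$$
\|t_X\|_2\le\big(\|\psi\|_{p,I\cup X}\,\|\psi\|_{p,I\setminus X}\big)^{1/2}.\tag{B.3}
$$

*(iii) The probe factor.* Moving a leg of dimension $d$ across a cut changes the $p$-norm by a factor of at most $d^\lambda$. Indeed, a row or column of $d$ blocks $y_j$ has norm between $(\sum_j\|y_j\|_p^p)^{1/p}$ and $(\sum_j\|y_j\|_p^2)^{1/2}$.

Move all of $P_X$ to one side, where $\Theta_X$ acts by matrix multiplication. The geometric mean of the bounds for the two choices of side is

$$
\|\Theta_X\omega\|_{p,I}\le\|\Theta_X\|_\infty\,e^{\lambda|P_X|/2}\big(\|\omega\|_{p,I\cup X}\,\|\omega\|_{p,I\setminus X}\big)^{1/2}.\tag{B.4}
$$

*Combining the estimates.* Checking each link gives $|\gamma_{I\cup X}|+|\gamma_{I\setminus X}|\le2|\gamma_I|+|\partial X|$. Therefore

$$
\big(\|\xi\|_{p,I\cup X}\,\|\xi\|_{p,I\setminus X}\big)^{1/2}\le e^{\lambda|\gamma_I|+\lambda|\partial X|/2}\,\|\xi\|_{(p)}.
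$$

By (B.1), (B.3) and (B.4), the term $X$ is at most $\varepsilon_Xe^{\lambda|\gamma_I|}\|\xi\|_{(p)}$. The random number $\varepsilon_X$ does not depend on $\omega$ or $\omega'$, and

$$
\mathbb E\varepsilon_X\le C\exp\Big[\Big(\frac9{16}+\frac\lambda2\Big)|P_X|-\frac{1-\lambda}2|\partial X|\Big].
$$

Insert $\lambda=(n-1)/(2n)$ and $|P_X|\le|\partial X|/n$. For $n\ge2$ the exponent is at most

$$
\Big(\frac9{16n}-\frac1{4n^2}-\frac14\Big)|\partial X|\le-\frac{|\partial X|}{32}.
$$

Summing over $X$ proves (3.10). ∎
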